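\documentclass[12pt,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\def\E{\mathbb E}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\begin{center}
{\large\textbf{A short proof of the Wiener approximation\\ for random walks on compact groups}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\begin{abstract}
Let $S_k$ be a random walk on a compact group with a bi-invariant metric, and let $f$ be a $p$-H\"older function of mean zero. Borda proved that if the $p$-Wasserstein distances between the law of $S_k$ and the Haar measure are summable, then $\sum_{k \le t} f(S_k)$ can be approximated almost surely by a time-changed Wiener process with error $o(t^{5/12+\varepsilon})$. We give a short martingale proof of this theorem. Under the same hypotheses it yields a linear time change, the smaller error $O(t^{1/4} \log^2 t)$, and bounded sums when the limiting variance vanishes.
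\end{abstract}

\section{Introduction}

Let $G$ be a compact group whose topology is given by a bi-invariant metric $d$, and let $\mu$ be its Haar probability measure. Take independent $G$-valued random variables $X_1, X_2, \dots$ with common law $\nu$, and form the random walk $S_k=X_1 X_2 \cdots X_k$, whose law is the convolution power $\nu^{*k}$. Berger and Evans \cite{BE} showed that the walk is almost surely (a.s.) equidistributed exactly when no proper closed subgroup carries $\nu$. In that case $\sum_{k \le t} f(S_k)=o(t)$ a.s.\ for every continuous $f$ with $\int_G f \, \mathrm{d}\mu=0$.

The fluctuations of these sums were studied by Borda, first for walks with an absolutely continuous component \cite{BO1}, and then for walks converging to $\mu$ in the $p$-Wasserstein metric $W_p$ \cite{BO2}. In both settings the limiting variance is
\begin{equation}\label{C}
C(f,\nu) = \E f(U)^2 + 2 \sum_{k=1}^{\infty} \E f(U) f(US_k),
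\end{equation}
where $U$ has law $\mu$ and is independent of the walk. The main theorem of the second paper reads as follows; the terminology is recalled in Section \ref{notation}.

\begin{thmletter}[Borda \cite{BO2}]\label{Borda}
Let $0<p \le 1$, suppose that $\sum_{k=1}^{\infty} W_p(\nu^{*k},\mu)<\infty$, and let $f: G \to \mathbb{R}$ be $p$-H\"older with $\int_G f \, \mathrm{d}\mu =0$. Then \eqref{C} converges absolutely to a nonnegative number.
\begin{enumerate}
\item[(i)] Suppose $C(f,\nu)>0$. For some deterministic, positive, nondecreasing function $\sigma$ with $\sigma(t)^2=C(f,\nu)t+o(t)$, and for every $\varepsilon>0$, the process $\sum_{k \le t} f(S_k)$ is $o(t^{5/12+\varepsilon})$-equivalent to $W(\sigma(t)^2)$, where $W$ is a standard Wiener process.
\item[(ii)] Suppose $C(f,\nu)=0$. Then $t^{-1/2}\sum_{k \le t} f(S_k) \to 0$ in distribution, and $\sum_{k \le t} f(S_k)=o(\sqrt{t \log \log t})$ a.s.
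\end{enumerate}
\end{thmletter}

The proof in \cite{BO2} develops a method of Schatte \cite{SCH}. Time is cut into alternating long and short blocks, and block products are coupled with uniform variables so as to produce two sequences of independent block sums. The errors of the coupling are controlled by covariance estimates, and Strassen's invariance principle is applied to one of the two sequences. Here we prove Theorem \ref{Borda} without any of these constructions. The shorter argument also gives more: we may take $\sigma(t)^2=C(f,\nu)t$ for $t \ge 1$, the error in (i) drops to $O(t^{1/4}\log^2 t)$, and the sums in (ii) are bounded; see Theorem \ref{main}.

We write the sum as a martingale plus a bounded term, following Gordin \cite{GO} and Gordin and Lif\v{s}ic \cite{GL}, and embed the martingale in a Wiener process. The decomposition is immediate from the hypothesis. The obstacle is that the embedding requires a \emph{rate} in the law of large numbers for the conditional variances $h(S_k)$ of the increments. Mere summability provides no H\"older bound on the function $h$, so the hypothesis on $W_p$ cannot be applied to it. We therefore look at $n$ steps at once. Let $V_n(x)$ be the variance of the martingale after $n$ steps from the starting point $x$. The martingale is within $O(1)$ of a sum of $n$ H\"older functions of $x$, so $V_n$ is H\"older with constant $O(n^{3/2})$ up to an additive error $O(\sqrt{n})$. After $n$ steps the walk is within $O(1/n)$ of $\mu$ in $W_p$, and this is just enough to give $V_n(x)=C(f,\nu)n+O(\sqrt{n})$ uniformly in $x$.

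This estimate, Lemma \ref{variance} below, is our contribution; the surrounding scheme is well known. Martingale approximation followed by Skorokhod embedding was used to obtain rates for stationary sequences by Wu \cite{WU}, by Dedecker, Doukhan and Merlev\`ede \cite{DDM}, and by Cuny, Dedecker and Jan \cite{CDJ}, among others. The closest to our argument is \cite{DDM}, where a bound on the conditional variance of the martingale appears as a hypothesis, and is related to the conditional variance of the original sum. Combined with Lemma \ref{variance}, Theorem 2.2 of that paper would also give the exponent $1/4$ for the stationary walk $US_k$. Jin \cite{JIN} solves the Poisson equation from summable Wasserstein rates, as we do in Lemma \ref{martingale}, and proves central limit theorems for general Markov chains. Our Lemma \ref{doubling} combines the doubling argument of Peligrad and Utev \cite{PU} with the bisection argument of Rademacher and Menshov. None of these results is needed as an input. Beyond elementary probability, we quote only the classical Skorokhod embedding for martingales, which also underlies the invariance principle used in \cite{BO2}.

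Section \ref{results} contains the notation and the statement of our theorem, together with the deduction of Theorem \ref{Borda}. The proof occupies Section \ref{proofs}.

\section{Main results}\label{results}

\subsection{Definitions and notation}\label{notation}

Bi-invariance of the metric means that $d(ax,ay)=d(xa,ya)=d(x,y)$ for all $a,x,y \in G$. The measure $\mu$ is likewise invariant under left and right translations, and it charges every nonempty open set. We take $S_0$ to be the identity element.

Fix $0<p \le 1$. A function $f:G \to \mathbb{R}$ is $p$-H\"older if $|f(x)-f(y)|$ is at most a constant times $d(x,y)^p$, and $\mathcal{F}_p$ is the space of such functions with $\int_G f \, \mathrm{d}\mu=0$. As in \cite{BO2}, we put
\[ W_p(\nu_1,\nu_2) = \inf_{\vartheta} \int_{G \times G} d(y,z)^p \, \mathrm{d}\vartheta(y,z), \]
the infimum being taken over all couplings $\vartheta$ of $\nu_1$ and $\nu_2$. We write $\| \cdot \|_{\infty}$ for the supremum norm of a function on $G$, and $\| \cdot \|_2$ for the $L^2$-norm of a random variable.

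Following \cite{BO1}, two processes in the Skorokhod space $D[0,\infty)$ are called $o(E(t))$-equivalent if one is obtained from the other by finitely many replacements. Each replacement substitutes either a process with the same distribution, or a process on the same probability space which differs by $o(E(t))$ a.s.\ as $t \to \infty$.

\subsection{Sums of $p$-H\"older functions along the walk}

We prove Theorem \ref{Borda} in the following sharper form.

\begin{thm}\label{main}
Suppose that $\sum_{k=1}^{\infty} W_p(\nu^{*k},\mu)<\infty$, and let $f \in \mathcal{F}_p$. Then \eqref{C} converges absolutely to a nonnegative number.
\begin{enumerate}
\item[(i)] If $C(f,\nu)>0$, then an extension of the probability space carries a standard Wiener process $W$ such that, as $t \to \infty$,
\[ \sum_{k \le t} f(S_k) = W \big( C(f,\nu) t \big) + O \big( t^{1/4} \log^2 t \big) \qquad \mathrm{a.s.} \]
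\item[(ii)] If $C(f,\nu)=0$, then $\sup_{t} \big| \sum_{k \le t} f(S_k) \big|$ is a.s.\ bounded by a deterministic constant.
\end{enumerate}
\end{thm}

Part (i) of Theorem \ref{Borda} follows on taking $\sigma(t)^2=C(f,\nu)\max\{ t,1 \}$, and part (ii) is immediate. The central limit theorem and the law of the iterated logarithm for $\sum_{k \le t} f(S_k)$ are inherited from $W$, since the error is $o(\sqrt{t})$.

\begin{remark}
In \cite{BO2} an approximation by $\sqrt{C(f,\nu)}\, W(t)$ with error $o(t^{1/2-c/6+\varepsilon})$ is obtained under the stronger assumption $W_p(\nu^{*k},\mu) = O(k^{-1-c})$, $0<c \le 1/2$. By Brownian scaling, Theorem \ref{main} contains this statement as well. We do not claim that our error term is optimal.
\end{remark}

\section{Proof of the main theorem}\label{proofs}

We work under the hypotheses of Theorem \ref{main}, and abbreviate $C=C(f,\nu)$ and $\Delta_k=W_p(\nu^{*k},\mu)$. In deterministic estimates the constants implied by $\ll$ and $O$ may depend on $f$, $\nu$, $p$ and $(G,d)$, but on nothing else.

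Multiplying both coordinates of a coupling of $\nu^{*k}$ and $\mu$ on the right by the same independent step gives a coupling of $\nu^{*(k+1)}$ and $\mu$ of equal cost. Hence $\Delta_{k+1} \le \Delta_k$, and so, as also noted in \cite{BO2},
\begin{equation}\label{kDelta}
k \Delta_k \le \Delta_1+\cdots+\Delta_k \ll 1 .
\end{equation}

Let $P\phi(x)=\E \phi(xX_1)$, so that $P^k \phi(x)=\E \phi(xS_k)$. The operator $P$ acts on continuous functions and preserves their integrals with respect to $\mu$. If $\phi$ is continuous and $|\phi(y)-\phi(z)| \le a\, d(y,z)^p+b$ for all $y,z \in G$, with $a,b \ge 0$, then
\begin{equation}\label{mixing}
\Big\| P^k \phi - \int_G \phi \, \mathrm{d}\mu \Big\|_{\infty} \le a \Delta_k + b \qquad (k \ge 0).
\end{equation}
To see this, integrate $|\phi(xy)-\phi(xz)| \le a\, d(y,z)^p+b$ against a coupling $\vartheta(y,z)$ of $\nu^{*k}$ and $\mu$, and take the infimum over $\vartheta$.

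\subsection{Approximation by a martingale}

By \eqref{mixing} we have $\| P^k f \|_{\infty} \ll \Delta_k$. Thus $g=\sum_{k=0}^{\infty} P^k f$ converges uniformly to a continuous function, and $f=g-Pg$. For $x \in G$ define
\[ D_k(x)=g(xS_k)-Pg(xS_{k-1}), \qquad M_n(x)=\sum_{k=1}^n D_k(x), \]
and let $h=P(g^2)-(Pg)^2$. Note that $h$ is continuous, and that $h(x) \ge 0$ is the variance of $g(xX_1)$. Put $\mathcal{A}_k=\sigma(X_1,\dots,X_k)$.

\begin{lem}\label{martingale}
The $D_k(x)$ are uniformly bounded martingale differences with respect to $\mathcal{A}_k$, with $\E (D_k(x)^2 \mid \mathcal{A}_{k-1})=h(xS_{k-1})$, and
\begin{equation}\label{decomposition}
\Big| \sum_{k=1}^n f(xS_k) - M_n(x) \Big| \le 2 \| g \|_{\infty} .
\end{equation}
Moreover, \eqref{C} converges absolutely, and $C=\int_G h \, \mathrm{d}\mu \ge 0$.
\end{lem}

\begin{proof}
Given $\mathcal{A}_{k-1}$, the bounded variable $g(xS_{k-1}X_k)$ has mean $Pg(xS_{k-1})$ and variance $h(xS_{k-1})$. Since $f=g-Pg$, the difference in \eqref{decomposition} telescopes to $Pg(x)-Pg(xS_n)$. Finally, $\E f(U)f(US_k)=\int_G f \cdot P^k f \, \mathrm{d}\mu = O(\Delta_k)$, so \eqref{C} converges absolutely, and
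\[ C = \int_G f \cdot (2g-f) \, \mathrm{d}\mu = \int_G (g-Pg)(g+Pg) \, \mathrm{d}\mu = \int_G h \, \mathrm{d}\mu . \]
The last step uses $\int_G g^2 \, \mathrm{d}\mu=\int_G P(g^2) \, \mathrm{d}\mu$.
\end{proof}

\subsection{The variance of the martingale}

Martingale differences are orthogonal, so
\[ V_n(x) := \E M_n(x)^2 = \sum_{k=0}^{n-1} P^k h(x). \]
In particular $V_n$ is continuous, $\| V_n \|_{\infty} \ll n$, and $\int_G V_n \, \mathrm{d}\mu=Cn$.

\begin{lem}\label{variance}
For all $n \ge 1$ we have $\| V_n - Cn \|_{\infty} \ll \sqrt{n}$.
\end{lem}

\begin{proof}
Since $f$ is $p$-H\"older and $d(yS_k,zS_k)=d(y,z)$, it follows from \eqref{decomposition} that $|M_m(y)-M_m(z)| \ll m\, d(y,z)^p+1$. By the Cauchy--Schwarz inequality,
\[ \begin{split} |V_m(y)-V_m(z)| &\le \| M_m(y)-M_m(z) \|_2 \, \| M_m(y)+M_m(z) \|_2 \\ &\ll \big( m\, d(y,z)^p+1 \big) \sqrt{m} . \end{split} \]
Now \eqref{mixing} and \eqref{kDelta} give
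\[ \| P^m V_m - Cm \|_{\infty} \ll (m \Delta_m+1) \sqrt{m} \ll \sqrt{m} . \]
For $n \ge 2$ and $m=\lfloor n/2 \rfloor$ we have $V_n=V_m+P^m V_m+O(1)$, where the last term is present only for odd $n$. Therefore
\[ \| V_n-Cn \|_{\infty} \le \| V_m-Cm \|_{\infty} + O(\sqrt{n}) . \]
Iterating down to $m=1$ bounds the left side by a constant multiple of $\sum_{i \ge 0} \sqrt{n/2^i} \ll \sqrt{n}$.
\end{proof}

\subsection{Approximation by a Wiener process}

The next lemma converts a bound on conditional means into an almost sure bound.

\begin{lem}\label{doubling}
Let $\xi_1,\xi_2,\dots$ be adapted to a filtration $(\mathcal{B}_k)_{k \ge 0}$, and set $A(j,n)=\xi_{j+1}+\cdots+\xi_{j+n}$. Suppose that for some constant $K$,
\[ \| \xi_{j+1} \|_2 \le K \quad \textrm{and} \quad \| \E (A(j,n) \mid \mathcal{B}_j) \|_2 \le K \sqrt{n} \qquad (j \ge 0,\ n \ge 1). \]
Then $A(0,n)=o(\sqrt{n} \log^3 n)$ a.s.
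\end{lem}

\begin{proof}
Let $A^*(j,n)=\max_{1 \le i \le n} |A(j,i)|$, and
\[ b_r=2^{-r/2} \sup_{j} \| A(j,2^r) \|_2, \qquad b_r^*=2^{-r/2} \sup_{j} \| A^*(j,2^r) \|_2 . \]
Thus $b_0=b_0^* \le K$. With $n=2^r$ we have
\begin{align*}
A(j,2n) &= A(j,n)+A(j+n,n), \\
A^*(j,2n) &\le |A(j,n)| + \big( A^*(j,n)^2+A^*(j+n,n)^2 \big)^{1/2} .
\end{align*}
Square the first line. Conditioning on $\mathcal{B}_{j+n}$ shows that $\E A(j,n)A(j+n,n) \le Kb_r n$, whence $b_{r+1}^2 \le b_r^2+Kb_r$, and so $b_{r+1} \le b_r+K$. Taking $L^2$-norms in the second line gives $b_{r+1}^* \le b_r+b_r^*$. By induction, $b_r \le K(r+1)$ and $b_r^* \le K(r+1)^2$. Consequently
\[ \E \sum_{r=1}^{\infty} \frac{A^*(0,2^r)^2}{2^r r^6} \le K^2 \sum_{r=1}^{\infty} \frac{(r+1)^4}{r^6} < \infty . \]
Hence $A^*(0,2^r)=o(2^{r/2}r^3)$ a.s., and the claim follows on choosing $r$ with $2^{r-1}<n \le 2^r$.
\end{proof}

We use the Skorokhod embedding for martingales in the following form.

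\begin{thmletter}[Strassen \cite{STR}; see {\cite[Theorem A.1]{HH}}]\label{embedding}
Let $D_1,D_2,\dots$ be martingale differences with finite fourth moments. On an extension of the probability space there exist a standard Wiener process $W$ and random variables $\tau_1,\tau_2,\ldots \ge 0$ such that
\[ D_1+\cdots+D_n=W(\tau_1+\cdots+\tau_n) \quad \textrm{a.s.\ for all } n, \]
the variables $\tau_k-D_k^2$ are martingale differences in their natural filtration, and $\E \tau_k^2 \le c\, \E D_k^4$ with an absolute constant $c$.
\end{thmletter}

In \cite{HH} this is stated for a copy of the sequence $(D_k)$ on another space. The conclusions depend only on the joint law of $(D_k)$, $(\tau_k)$ and $W$, so the two forms are equivalent by the standard transfer theorem \cite[Theorem 6.10]{KA}.

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{main}}}]
The assertions about the series \eqref{C} are part of Lemma \ref{martingale}. Write $D_k$ and $M_n$ for $D_k(x)$ and $M_n(x)$ with $x$ the identity element.

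If $C=0$, then the nonnegative continuous function $h$ has integral zero, so $h=0$. Thus $\E M_n^2=0$ for all $n$, and (ii) follows from \eqref{decomposition}.

Let $C>0$. Apply Theorem \ref{embedding} to the $D_k$, so that $M_n=W(T_n)$ with $T_n=\tau_1+\cdots+\tau_n$. Lemma \ref{doubling} applies to $\tau_k-D_k^2$, as these are martingale differences bounded in $L^2$. It also applies to the bounded variables $D_k^2-C$, because by Lemmas \ref{martingale} and \ref{variance},
\[ \E \bigg( \sum_{k=j+1}^{j+n} (D_k^2-C) \,\bigg|\, \mathcal{A}_j \bigg) = V_n(S_j)-Cn = O(\sqrt{n}) . \]
Adding the two conclusions, we obtain
\begin{equation}\label{clock}
T_n-Cn=o(\ell_n) \quad \mathrm{a.s.}, \qquad \textrm{where } \ell_n=\sqrt{n}\log^3 n .
\end{equation}

Let $I_n=\{ s \ge 0 : |s-Cn| \le \ell_n \}$. We apply the reflection bound $\Pr ( \sup_{s \le \ell} |W(s)|>u ) \le 2e^{-u^2/(2\ell)}$ on both sides of the point $Cn$, with $u=2\sqrt{\ell_n \log n}=2n^{1/4}\log^2 n$. For $n \ge 2$ this gives
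\[ \Pr \Big( \sup_{s \in I_n} |W(s)-W(Cn)| > 2 n^{1/4} \log^2 n \Big) \le \frac{4}{n^2} . \]
By the Borel--Cantelli lemma, a.s.\ only finitely many of these events occur. By \eqref{clock}, a.s.\ for all large $t$ both $T_n$ and $Ct$ lie in $I_n$, where $n=\lfloor t \rfloor$. Together with \eqref{decomposition}, this shows that a.s.\ for all large $t$,
\[ \Big| \sum_{k \le t} f(S_k) - W(Ct) \Big| \le 2\| g \|_{\infty} + |W(T_n)-W(Ct)| \le 2\| g \|_{\infty} + 4 t^{1/4} \log^2 t , \]
which proves (i).
\end{proof}

\end{document}
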